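\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Mb}{\overline{\mathrm M}}
\newcommand{\Mo}{\mathrm M}
\newcommand{\g}{\mathfrak g}
\newcommand{\lp}{\mathfrak l'}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathscr H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Rank Reduction of Conformal Blocks Bundles on All Schubert Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

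\begin{document}
\begin{abstract}
Let $G$ be a simple, simply connected complex group. Schuster reduced genus zero conformal blocks of $G$ to those of a Levi subgroup, on faces of the multiplicative eigenvalue polytope given by a maximal parabolic and a Gromov--Witten invariant equal to one. In degree zero he extended the reduction to the vector bundles on $\Mb_{0,n}$. We prove a reduction theorem for these bundles for every parabolic, every degree and every nonzero invariant. If the invariant is one, the bundle of $G$ is isomorphic to the bundle attached to the loop group of the Levi subgroup. In general it is the invariant part of such a bundle under an explicit finite group. We express the Levi bundle as a modification of ordinary conformal blocks bundles along the boundary. This gives relations among conformal blocks divisors in all degrees and answers a question of Schuster.
\end{abstract}
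\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group with Lie algebra $\g$. Weight data $\vec w=(\lambda_1,\dots,\lambda_n,\ell)$ consists of a level $\ell\geq1$ and $n\geq3$ dominant weights of level at most $\ell$. It determines a vector bundle $\V^\dagger_{\g,\vec w}$ of conformal blocks on $\Mb_{0,n}$ \cite{TUY}. The dual bundle $\V_{\g,\vec w}$ is globally generated, so its first Chern class $\mathbb D_{\g,\vec w}$ is nef \cite{Fak}. Up to scaling $\vec w$, the bundle is nonzero exactly when $(\lambda_1/\ell,\dots,\lambda_n/\ell)$ lies in the \emph{multiplicative eigenvalue polytope} $\Delta_n$.

Each nonzero Gromov--Witten invariant of a flag variety $G/P$ defines a face of $\Delta_n$. We call it a \emph{Schubert face}, and we call the invariant its \emph{multiplicity}. For $P$ maximal and multiplicity one, Schuster \cite[Theorem 1.9]{Sch} identified the conformal blocks on a smooth curve with conformal blocks of the derived group of the Levi subgroup. In degree zero this extends to the bundles on $\Mb_{0,n}$. He showed that it need not extend in positive degree, and asked whether the bundles are still related \cite[Remark 1.10]{Sch}.

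We show that the bundles reduce on every Schubert face. To state this one keeps the centre of the Levi subgroup $L$, and uses a bundle $\V^\dagger_{L,\vec\nu}$ defined by the disconnected loop group of $L$.

\begin{thm}\label{short}
If $\vec w$ lies on a Schubert face with $P\neq G$, then there are a proper Levi subgroup $L$, weights $\vec\nu$ and a finite group $\Gamma$ such that
\[
\V^\dagger_{\g,\vec w}\cong(\V^\dagger_{L,\vec\nu})^\Gamma\qquad\text{on }\Mb_{0,n}.
\]
On a face of multiplicity one, we can take $L$ to be the Levi subgroup of $P$ and $\Gamma$ to be trivial.
\end{thm}

For tensor product invariants, reduction in multiplicity one is due to King, Tollu and Toumazet \cite{KTT} and Derksen and Weyman \cite{DW} in type A, and to Roth \cite{Roth} and Ressayre \cite{Res} in general. Chaput and Ressayre \cite{CR} gave a formula in multiplicity two. The group $\Gamma$ is suggested by the symmetric powers in \cite{DW} and by the restriction theorem of Luna and Richardson \cite{LR}. For conformal blocks on a fixed smooth curve, passage to a Levi subgroup is also used by Belkale and Kumar \cite{BK} and by Belkale and Kiers \cite{BKi}.

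The rest of the introduction gives precise statements and describes the proof.

\subsection{Reduction rules on Schubert faces}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $W$ be the Weyl group, $\Lambda$ the weight lattice, $Q^\vee$ the coroot lattice and $\theta$ the highest root. We use the invariant form with $\langle\theta,\theta\rangle=2$ to regard $Q^\vee$ as a sublattice of $\Lambda$. Let $P\supseteq B$ be a parabolic subgroup, with Levi subgroup $L\supseteq T$ and $L'=[L,L]$. Write $W_L$, $\Phi_L$ and $Q_L^\vee$ for the Weyl group, roots and coroot lattice of $L$. Let $W^P$ be the set of minimal representatives of $W/W_L$. The \emph{charge} of a weight is its restriction to the identity component $Z$ of the centre of $L$.

\subsubsection{Schubert faces of the multiplicative polytope}

Let $u_1,\dots,u_n\in W^P$, and let $\sigma_{u_i}$ be the class of $\overline{Bu_iP/P}$. For $d\in H_2(G/P)=Q^\vee/Q_L^\vee$, let $c$ be the coefficient of $q^d[\mathrm{pt}]$ in the small quantum product $\sigma_{u_1}\ast\cdots\ast\sigma_{u_n}$.

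\begin{defin}
Suppose $c\neq0$. We say that $\vec w$ lies on the \emph{Schubert face} $(P,\vec u,d)$ if it lies in $\Delta_n$ and $\sum_iu_i^{-1}\lambda_i-\ell d$ has charge zero. The face has \emph{type} $P$, \emph{degree} $d$ and \emph{multiplicity} $c$.
\end{defin}

Every regular facet of $\Delta_n$ is a Schubert face with $P$ maximal and $c=1$ \cite{TW}.

\subsubsection{Main theorem}

For $\nu\in\Lambda$, the set $W\nu+\ell Q^\vee$ contains a unique dominant weight $\bar\nu$ of level at most $\ell$. The integrable module $\cH_{\bar\nu}$ of level $\ell$ contains an extremal vector $v_\nu$ of weight $\nu$. Let $\cH^L_\nu$ be the span of its orbit under the loop group of $L$. For a pointed line $X$, put $X^*=X\setminus\{p_1,\dots,p_n\}$. The \emph{conformal blocks of $L$} are the $L(X^*)$-invariant linear forms on $\bigotimes_i\cH^L_{\nu_i}$. They form a vector bundle $\V^\dagger_{L,\vec\nu}$ on $\Mb_{0,n}$ (Section \ref{LeviSec}). If $\bar\nu_i=\lambda_i$ for all $i$, restriction of linear forms gives a morphism
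\[
\res:\V^\dagger_{\g,\vec w}\longrightarrow\V^\dagger_{L,\vec\nu}.
\]
Its image is fixed by the natural action of the finite group
\[
\Gamma=\{w\in N_W(W_L)\mid w\nu_i\in W_L\nu_i+\ell Q^\vee\text{ for all }i\}/W_L.
\]

\begin{thm}\label{main}
Let $\vec w$ lie on a Schubert face $(P,\vec u,d)$ of multiplicity $c$, and put $\nu_i=u_i^{-1}\lambda_i$. The following hold over all of $\Mb_{0,n}$.
\begin{enumerate}
\item The morphism $\res$ identifies $\V^\dagger_{\g,\vec w}$ with a direct summand of $\V^\dagger_{L,\vec\nu}$.
\item If $c=1$, then $\res$ is an isomorphism.
\item If $\vec w$ lies on no Schubert face of type $P_1\subsetneq P$, then $\res$ is an isomorphism onto $(\V^\dagger_{L,\vec\nu})^\Gamma$.
\end{enumerate}
\end{thm}

Theorem \ref{short} follows, since among the Schubert faces containing $\vec w$ there is one of minimal type.

\begin{rmk}
Part (2) is false without the hypothesis $c=1$. Example \ref{ex3} gives weights to which (3) applies with $P\neq G$, but which lie on no face of multiplicity one with $P\neq G$.
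\end{rmk}

\subsubsection{Reduction to the derived subgroup}

Put
\begin{gather*}
\Lambda^L_\ell=\{\nu\in\Lambda\mid 0\leq\langle\nu,\alpha\rangle\leq\ell\text{ for all }\alpha\in\Phi_L^+\},\\
[\nu]=(W_L\nu+\ell Q^\vee)\cap\Lambda^L_\ell,\qquad
e(\nu)=\frac{|\nu|^2-|\bar\nu|^2}{2\ell}\in\mathbb Z_{\geq0}.
\end{gather*}
A tuple of elements of $\Lambda^L_\ell$ is \emph{neutral} if its sum has charge zero. The bundle $\V^\dagger_{L,\vec\nu}$ depends only on the classes $[\nu_i]$. On a Schubert face these classes have neutral representatives: replace $\nu_1$ by the element of $[\nu_1]$ with the charge of $\nu_1-\ell d$.

Let $\vec\nu$ be neutral. Let $\V^\dagger_{\lp,\vec\nu}$ be the tensor product of the usual conformal blocks bundles of the simple factors of $\lp=\operatorname{Lie}L'$. Their weights are the restrictions of the $\nu_i$, and their levels are $\ell$ times their Dynkin indices in $\g$. Let $\mathbb L_i$ be the cotangent line at $p_i$, with class $\psi_i$, and set
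\[
\W_{\vec\nu}=\V^\dagger_{\lp,\vec\nu}\otimes\bigotimes_i\mathbb L_i^{e(\nu_i)}.
\]
Index the boundary divisors $D_I$ by the subsets $I\subset\{1,\dots,n-1\}$ with $2\leq|I|\leq n-2$. A \emph{channel} for $I$ is a weight $\eta\in\Lambda^L_\ell$ such that $(\vec\nu_I,\eta)$ is neutral. At a point $b\in\Mb_{0,n}$, sewing in the coordinates of Section \ref{bdry} decomposes the completed stalk of $\W_{\vec\nu}$ into free modules $\W(\vec\eta)$. Here $\vec\eta$ assigns a channel $\eta_I$ to each $D_I$ through $b$. Let $q_I$ be a local equation of $D_I$.

\begin{thm}\label{boundary}
Let $\vec\nu$ be neutral. Then $\V^\dagger_{L,\vec\nu}$ is a locally free subsheaf of $\W_{\vec\nu}$, and the two agree on $\Mo_{0,n}$. Its completed stalk at $b$ is
\begin{equation}\label{stalk}
\bigoplus_{\vec\eta}\Big(\prod_{D_I\ni b}q_I^{e(\eta_I)}\Big)\,\W(\vec\eta).
\end{equation}
\end{thm}

Together with Theorem \ref{main}, this answers Schuster's question. Taking determinants and dualizing gives a relation among divisors. Write $\eta^*=-w_0^L\eta$, where $w_0^L$ is the longest element of $W_L$.

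\begin{cor}\label{divisors}
Let $\vec w$ lie on a Schubert face $(P,\vec u,d)$ of multiplicity one. Choose a neutral tuple $\vec\nu$ with $\nu_i\in[u_i^{-1}\lambda_i]$, and let $r=\rk\V_{\lp,\vec\nu}$. Then $\V_{\g,\vec w}$ has rank $r$, and
\[
\mathbb D_{\g,\vec w}=c_1(\V_{\lp,\vec\nu})-r\sum_ie(\nu_i)\psi_i+\sum_I\sum_\eta e(\eta)\,r_{I,\eta}\,D_I.
\]
Here $\eta$ runs over the channels for $I$, and $r_{I,\eta}=\rk\V_{\lp,(\vec\nu_I,\eta)}\cdot\rk\V_{\lp,(\vec\nu_{I^c},\eta^*)}$.
\end{cor}

\begin{rmk}
The modification \eqref{stalk} cannot in general be replaced by a twist by a line bundle, even when $P$ is maximal and $c=1$; see Example \ref{ex1}.
\end{rmk}

\subsection{Outline of the proof}

Like \cite{Res,Sch}, we use the $c$ maps $f:X\to G/P$ counted by the Gromov--Witten invariant. We work with them inside the integrable modules, so the proof needs neither parahoric bundles nor the theorem of \cite{Sch}.

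A tuple of flags gives a vector in $\bigotimes_i\cH_{\lambda_i}$. A rational lift of $f$ to $G$ moves it to a vector whose term of lowest charge lies in $\bigotimes_i\cH^L_{\nu_i}$. We evaluate a conformal block of $L$ on this term and sum over $f$. The main point is that the sum has no poles, even when $f$ or the curve degenerates. The reason is that, over a discrete valuation ring, the lift can be chosen regular away from finitely many additional marked points. This yields a trace map with $\tr\circ\res=c$. To find the image of $\res$, we compare two maps $f$ by the Bruhat decomposition.

Theorem \ref{boundary} comes from the interaction of sewing with torus-valued rational functions. Such functions were used to shift weights by Fuchs and Schweigert \cite{FS}. Cotangent twists and boundary orders of vanishing appear in a similar way in Mukhopadhyay's work on rank-level duality \cite{Muk}.

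\subsection{Outline of the paper}

Section \ref{PrelimSec} collects the results we quote and proves two lemmas on loop groups. Section \ref{LeviSec} constructs $\V^\dagger_{L,\vec\nu}$ and proves Theorem \ref{boundary}. Section \ref{TraceSec} constructs the trace. Section \ref{EndSec} finishes the proof of Theorem \ref{main} and gives three examples.

\subsection{Notation and conventions}

The letter $k$ denotes an algebraically closed field containing $\C$, and $R=k[[t]]$ has fraction field $K$. Finite extensions of $R$ have the same form. We extend scalars in representations without changing notation. For a pointed curve $\cC$ over any base, $\cC^*$ is the complement of the marked sections. A \emph{vacuum point} is a marked point with weight zero.

We write $e_\alpha$ for Chevalley root vectors, $x_\alpha(h)=\exp(he_\alpha)$, and $\dot w\in G(\C)$ for a representative of $w\in W$. For a unit $h$ we have
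\begin{equation}\label{coroot}
\alpha^\vee(h)=n_\alpha(h)n_\alpha(1)^{-1},\qquad n_\alpha(h)=x_\alpha(h)x_{-\alpha}(-h^{-1})x_\alpha(h).
\end{equation}
The \emph{fundamental weights of $P$} are the fundamental weights that extend to characters of $P$. Under the invariant form they are a basis of $\operatorname{Lie}Z$. For a charge $\chi$, we write $\chi\geq0$ if $\langle\chi,\omega\rangle\geq0$ for all of these weights $\omega$, and $\chi>0$ if moreover $\chi\neq0$. The roots of the unipotent radical of $P$ have charge $>0$.

\section{Preliminaries on the multiplicative polytope and loop groups}\label{PrelimSec}

\subsection{Maps to flag varieties and the multiplicative polytope}

Let $X$ be an $n$-pointed line over $k$, and let $\vec g\in G(k)^n$. A map $f:X\to G/P$ has degree $d$ if, for each fundamental weight $\omega$ of $P$, the induced map $X\to\mathbb P(V_\omega)$ has degree $\langle\omega,d\rangle$. It has \emph{type} $(\vec u,d)$ if also $f(p_i)\in g_iBu_iP/P$ for all $i$.

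We call $(X,\vec g)$ \emph{generic} if it lies over the generic point of $\Mo_{0,n}\times G^n$. For a generic pair, the maps of type $(\vec u,d)$ form a smooth scheme, which is empty or of the expected dimension. The coefficient $c$ is the number of its points if it is finite, and is zero otherwise \cite{FP}.

The only property of $\Delta_n$ that we need is the following: $\vec w$ lies in $\Delta_n$ if and only if $\V^\dagger_{\g,N\vec w}\neq0$ for some $N\geq1$ \cite[Theorem 5.2]{BK}.

\subsection{Conformal blocks}

\subsubsection{Integrable modules}

The module $\cH_\lambda$ over the affine algebra $\hat\g$ is graded by \emph{energy}. The part of energy zero is $V_\lambda$, and $Y\otimes z^j$ lowers energy by $j$. By \cite[Proposition 11.4]{Kac}, a weight $\beta$ occurring in energy $m$ satisfies
\begin{equation}\label{norm}
|\beta|^2\leq|\lambda|^2+2\ell m.
\end{equation}
If $\bar\nu=\lambda$, the space of weight $\nu$ and energy $e(\nu)$ is a line, spanned by the extremal vector $v_\nu$. Equality holds in \eqref{norm} for this vector.

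A central extension $\hat G$ of $G(k((z)))$ by $k^*$ acts on all the $\cH_\lambda$, and $k^*$ acts by the $\ell$-th power. Root elements have canonical lifts, which act by $\exp(e_\alpha\otimes h)$. Conjugation by a lift of $\gamma$ sends the operator $Y\in\g((z))$ to
\begin{equation}\label{adj}
\operatorname{Ad}(\gamma)Y+\ell\operatorname{Res}\langle\gamma^{-1}d\gamma,Y\rangle.
\end{equation}
Up to scalars, $G(k[[z]])$ acts on $V_\lambda$ by evaluation at $0$, and $z^\xi T(k[[z]])$ sends $v_\nu$ to $v_{\nu-\ell\xi}$ for $\xi\in Q^\vee$. These facts hold over any field containing $\C$; see \cite{Gar} and \cite[Section 4]{LS}.

\subsubsection{The bundles}

Put $\cH=\bigotimes_i\cH_{\lambda_i}$ and $V=\bigotimes_iV_{\lambda_i}$. A conformal block on a pointed line $X$ is a $\g(X^*)$-invariant linear form on $\cH$. The coordinate-free construction of $\cH$ gives a sheaf $\sH$ on $\Mb_{0,n}$. Local coordinates at the marked points identify it with $\cH\otimes\cO$. Sections of $\V^\dagger_{\g,\vec w}$ are $\cO$-linear forms on $\sH$. We use four standard facts, which also apply to $\lp$ by taking tensor products.

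\begin{enumerate}
\item[(F1)] Restriction to $V$ makes $\V^\dagger_{\g,\vec w}$ a subbundle of $V^*\otimes\cO$ \cite[Lemma 2.5]{Fak}. Hence a rational section is regular as soon as its values on $V$ are regular.

\item[(F2)] Adding a vacuum point, through $v\mapsto v\otimes v_0$, replaces the bundle by its pullback to $\Mb_{0,n+1}$ \cite[Proposition 2.4]{Fak}. If all weights are zero, the rank is one.

\item[(F3)] Let $z$ be a global coordinate on $X$ such that all $z_i=z(p_i)$ are finite, and put $E=\sum_iz_ie_\theta^{(i)}$. A form $\varphi\in V^*$ is the restriction of a conformal block if and only if it is $G$-invariant and $\varphi\circ E^{\ell+1}=0$ \cite[Proposition 4.1]{Bea}.

\item[(F4)] (Sewing, \cite[Section 6]{TUY}.) Let $X_1,X_2$ be pointed lines over $k$, with global coordinates $x,y$ whose origins are unmarked. The equation $xy=q$ defines a pointed curve over $k[[q]]$. There is a pairing of $\cH_\mu$ with $\cH_{\mu^*}$, perfect in each energy, for which $Y\otimes x^j$ is adjoint to $-Y\otimes y^{-j}$. Here $V_{\mu^*}=V_\mu^*$. Let $\Theta_m$ be the dual tensor in energy $m$. If $\varphi_1,\varphi_2$ are blocks on $X_1,X_2$ with the additional weights $\mu,\mu^*$ at the origins, then
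\[
\sum_mq^m(\varphi_1\otimes\varphi_2)(\,\cdot\otimes\Theta_m)
\]
is a block over $k[[q]]$. Letting $\mu$ vary and $\varphi_1,\varphi_2$ run through bases gives a basis of the blocks over $k[[q]]$. The same holds with several nodes and with the components varying in families.
\end{enumerate}

\subsection{The action of $G(X^*)$}

The first lemma is well known (compare \cite{LS}). We include the proof to fix the normalization.

\begin{lemma}\label{action}
Let $X$ be a pointed line over a field containing $\C$. There is a unique action of $G(X^*)$ on $\cH$ in which $x_\alpha(h)$ acts by $\exp(e_\alpha\otimes h)$. It is compatible with adding vacuum points, and its invariant forms are the conformal blocks.
\end{lemma}

\begin{proof}
The ring $\cO(X^*)$ is Euclidean, so root elements generate $G(X^*)$ \cite[Section 8]{St}. A relation among them lifts to a central element of $\hat G$ at each marked point. It therefore acts on $\cH$ by a scalar that does not depend on the weights. For zero weights there is a nonzero form fixed by every $\exp(e_\alpha\otimes h)$, so the scalar is $1$. Compatibility holds because $e_\alpha\otimes h$ kills $v_0$ at a point where $h$ is regular. The last claim holds because the $e_\alpha\otimes h$ generate $\g(X^*)$.
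\end{proof}

\begin{lemma}\label{lattice}
Let $\cC$ be a stable pointed curve of genus zero over $R$ with smooth generic fibre. Let $\cH_R$ be the pullback of $\sH$ to $R$. Then every morphism $\gamma:\cC^*\to G$ satisfies $\gamma\cH_R=\cH_R$. If the special fibre is smooth, $\gamma$ acts on $\cH_R/t\cH_R$ as a nonzero multiple of $\gamma|_{t=0}$.
\end{lemma}

\begin{proof}
Choose local coordinates on $\cC$, so that $\cH_R=\cH\otimes_\C R$. The expansions of $\gamma$ lie in $G(R((z)))$. By \eqref{adj}, the $R$-module $\gamma\cH_R$ is stable under the affine algebra at each marked point. The complex module $\cH$ is simple and has only scalar endomorphisms. Hence $\gamma\cH_R=\cH\otimes_\C J$ for some $R$-submodule $J\subseteq K$.

Choose $N$ such that each $V_{\lambda_i}^{\otimes N}$ has a nonzero invariant vector. Then the vacuum module of level $N\ell$ is a direct summand of each $\cH_{\lambda_i}^{\otimes N}$. Compose the projections with a generator of the blocks with zero weights. By (F1) and (F2), this gives a $\gamma$-invariant form $\varphi$ with $\varphi(\cH_R^{\otimes N})=R$. Therefore
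\[
R=\varphi\big((\gamma\cH_R)^{\otimes N}\big)=J^N,
\]
and so $J=R$. The last claim follows from \eqref{adj} and Schur's lemma.
\end{proof}

\section{Conformal blocks for Levi subgroups}\label{LeviSec}

In this section we construct $\V^\dagger_{L,\vec\nu}$ and compare it with the bundles of $\lp$. No Schubert face is involved.

\subsection{Smooth curves}

Let $\nu\in\Lambda^L_\ell$. By \eqref{norm}, the operator $e_\alpha\otimes z^j$ kills $v_\nu$ whenever $\langle\nu,\alpha\rangle+\ell j\geq0$. So $v_\nu$ is a highest weight vector for the affine algebra of $\lp$, and it generates a simple integrable module $\cH'_\nu$. The torus $Z$ acts on $\cH'_\nu$ by the charge of $\nu$. When this action is taken into account, different weights $\nu$ give non-isomorphic modules.

The set $\Lambda^L_\ell$ is a fundamental domain for $W_L\ltimes\ell Q_L^\vee$. Thus each class $[\nu]$ is a torsor under $Q^\vee/Q_L^\vee$, and its elements have distinct charges. The group $L(k((z)))$ is generated by root elements and $T(k((z)))$. Hence, for every $\nu\in\Lambda$,
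\begin{equation}\label{decomp}
\cH^L_\nu=\bigoplus_{\nu'\in[\nu]}\cH'_{\nu'}.
\end{equation}
Accordingly $\cH^L=\bigotimes_i\cH^L_{\nu_i}$ is a direct sum of modules $\cH'_{\vec\nu'}$, indexed by $\vec\nu'\in\prod_i[\nu_i]$. We assume from now on that at least one such tuple is neutral. An \emph{$L$-block} is an $L(X^*)$-invariant form on $\cH^L$.

\begin{lemma}\label{smooth}
An $L$-block vanishes on the non-neutral summands. For each neutral $\vec\nu'$, restriction to $\cH'_{\vec\nu'}$ is an isomorphism from the $L$-blocks onto the conformal blocks of $\lp$ with weights $\vec\nu'$.
\end{lemma}

\begin{proof}
The first claim follows from invariance under $Z$. An element of $L(X^*)$ induces a map $X^*\to L/L'$, and its orders at the marked points determine how it permutes the summands. Since $X\cong\mathbb P^1$, these orders can be any elements of $Q^\vee/Q_L^\vee$ with sum zero. So $L(X^*)$ acts transitively on the neutral summands, with stabilizer $L'(X^*)Z(k)$. The torus $Z$ acts trivially on a neutral summand. Since $L'$ is simply connected, invariance under $L'(X^*)$ is equivalent to invariance under $\lp(X^*)$. The lemma now follows from Frobenius reciprocity.
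\end{proof}

By Lemma \ref{smooth} and (F2), an $L$-block extends uniquely when vacuum points are added. We denote the extension by the same letter.

\subsection{The sheaf of $L$-blocks}

A change of local coordinate preserves the weights and the increasing filtration by energy. By \eqref{norm}, $v_\nu$ has the least energy among vectors of weight $\nu$. So its line is independent of the coordinate, and at $p_i$ it defines the line bundle $\mathbb L_i^{-e(\nu)}$. It follows that each $\cH'_{\vec\nu'}$ defines a subsheaf of $\sH$. This subsheaf is the corresponding sheaf for $\lp$, twisted by $\bigotimes_i\mathbb L_i^{-e(\nu_i')}$. Let $\sH^L$ be the sum of these subsheaves.

\begin{defin}
The sheaf $\V^\dagger_{L,\vec\nu}$ consists of the $\cO$-linear forms on $\sH^L$ that are $L$-blocks at the geometric generic point of $\Mb_{0,n}$.
\end{defin}

For $L=G$ this is the usual bundle, by (F1). In general, Lemma \ref{smooth} identifies the generic fibres of all the $\W_{\vec\nu'}$ with $\vec\nu'$ neutral, and (F1) gives
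\begin{equation}\label{inter}
\V^\dagger_{L,\vec\nu}=\bigcap_{\vec\nu'\text{ neutral}}\W_{\vec\nu'}.
\end{equation}

\begin{lemma}\label{move}
If two neutral tuples $\vec\nu'$ and $\vec\nu''$ have the same total charge on each component of a stable curve, then $\W_{\vec\nu'}=\W_{\vec\nu''}$ near that curve. Moreover, a section of $\V^\dagger_{L,\vec\nu}$ is an $L$-block at every geometric point of $\Mo_{0,n}$ in its domain.
\end{lemma}

\begin{proof}
Suppose $p_i$ and $p_j$ lie on the same component. Then $\cO(p_i-p_j)$ has degree zero on every component. So, locally on the base, there is a rational function $h$ on the universal curve $\cC$ with divisor $p_i-p_j$. It is a unit on $\cC^*$. By \eqref{coroot}, $\alpha^\vee(h)$ is an automorphism of $\sH^L$, compatible with base change. A product of such automorphisms carries the summand $\vec\nu'$ to the summand $\vec\nu''$. This proves the first claim.

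On a smooth fibre, $L(X^*)$ is generated by these elements, by $T(k)$ and by root elements. Invariance under each of them passes from the generic point to every point. This proves the second claim.
\end{proof}

\begin{lemma}\label{propagate}
Let $\pi:\Mb_{0,m}\to\Mb_{0,n}$ be the forgetful map, and let $s$ be a section of $\V^\dagger_{L,\vec\nu}$ over an open set $\Omega$. Its extension to $m-n$ additional vacuum points is a section of $\V^\dagger_{L,(\vec\nu,0,\dots,0)}$ over $\pi^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
We may assume $m=n+1$. By \eqref{inter}, we must show that the extension lies in each $\W_{\vec\nu''}$. These sheaves are locally free, so it is enough to check this in codimension one. There $p_{n+1}$ shares its component with another marked point. By Lemma \ref{move}, we may therefore assume $\vec\nu''=(\vec\nu',0)$. Now (F2) and the relation $\mathbb L_i=(\pi^*\mathbb L_i)(D_{\{i,n+1\}})$ give
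\[
\W_{(\vec\nu',0)}=(\pi^*\W_{\vec\nu'})\Big(\sum_ie(\nu'_i)D_{\{i,n+1\}}\Big)\supseteq\pi^*\W_{\vec\nu'}.\qedhere
\]
\end{proof}

\subsection{Behaviour along the boundary}\label{bdry}

Fix a neutral $\vec\nu$. We first treat one node, in the setting of (F4). Let $I$ index the marked points of $X_1$. Assume that the poles of $x$ and $y$ are marked points $p_a$ and $p_{a'}$. In the next lemma all sheaves $\W_{\vec\nu'}$ are pulled back to $k[[q]]$.

A nonzero block of $\lp$ has weights whose sum lies in the root lattice of $\lp$. So each weight of $\lp$ that contributes to (F4) is the restriction of a unique channel $\eta$. We write the sewing decomposition as $\W_{\vec\nu}=\bigoplus_\eta\W_{\vec\nu}(\eta)$.

\begin{lemma}\label{onenode}
We have $\bigcap_{\vec\nu'}\W_{\vec\nu'}=\bigoplus_\eta q^{e(\eta)}\W_{\vec\nu}(\eta)$. The same intersection is obtained from a finite set of tuples $\vec\nu'$ that depends only on $\vec\nu$, $I$, $a$ and $a'$.
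\end{lemma}

\begin{proof}
On the generic fibre, $x$ has divisor $p_{a'}-p_a$. For $\xi\in Q^\vee$, let $\vec\nu^\xi$ be the neutral tuple obtained from $\vec\nu$ by the action of $x^\xi\in T(X^*)$. By Lemma \ref{move}, every $\W_{\vec\nu'}$ equals some $\W_{\vec\nu^\xi}$. Each class $[\eta]$ contains exactly one channel $\eta^\xi$ for $\vec\nu^\xi$, and $\eta\mapsto\eta^\xi$ is a bijection between the two sets of channels. We claim that
\begin{equation}\label{claim}
q^{e(\eta)}\W_{\vec\nu}(\eta)=q^{e(\eta^\xi)}\W_{\vec\nu^\xi}(\eta^\xi).
\end{equation}

Put $\mu=\bar\eta$. The pairing of $\cH_\mu$ with $\cH_{\mu^*}$ is nonzero on $v_{\eta^\xi}\otimes v_{-\eta^\xi}$. So it restricts to the pairing of $\cH'_{\eta^\xi}$ with $\cH'_{(\eta^\xi)^*}$ that is used in sewing for $\lp$. Let $\Theta_{\beta,m}\in\cH^L_\eta\otimes\cH^L_{\eta^*}$ be the dual tensor for the piece of $\cH^L_\eta$ of weight $\beta$ and energy $m$. Energy is measured in $\cH_\mu$. Let $\varphi_1,\varphi_2$ be $L$-blocks on $X_1,X_2$ with weights $(\vec\nu_I,\eta)$ and $(\vec\nu_{I^c},\eta^*)$, and set
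\[
s=\sum_{\beta,m}q^m(\varphi_1\otimes\varphi_2)(\,\cdot\otimes\Theta_{\beta,m}).
\]
On the summand $\vec\nu^\xi$, only $\cH'_{\eta^\xi}$ contributes, and its lowest energy is $e(\eta^\xi)$. So on this summand $s$ is $q^{e(\eta^\xi)}$ times the block sewn from the restrictions of $\varphi_1$ and $\varphi_2$. By Lemma \ref{smooth}, these restrictions are arbitrary blocks of $\lp$. Thus \eqref{claim} will follow once we show that $s$ is invariant under each $\alpha^\vee(x)$.

Work over $k((q))$, and multiply the pairing by $q^{-m}$ in energy $m$. Then $Y\otimes x^j$ is adjoint to $-Y\otimes(q/y)^j$. By \eqref{coroot}, the operator $\alpha^\vee(x)\otimes\alpha^\vee(q/y)$ preserves the new pairing. Its two factors preserve $\cH^L_\eta$ and $\cH^L_{\eta^*}$, and they permute the pieces of fixed weight and energy. Hence the operator permutes the tensors $q^m\Theta_{\beta,m}$. Also, $\varphi_1$ is invariant under $\alpha^\vee(x)$, and $\varphi_2$ is invariant under $\alpha^\vee(q/y)$. So applying $\alpha^\vee(x)$ to a vector only rearranges the $q$-adically convergent series that defines its value under $s$. This proves \eqref{claim}.

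We conclude that $\W_{\vec\nu^\xi}=\bigoplus_\eta q^{e(\eta)-e(\eta^\xi)}\W_{\vec\nu}(\eta)$. We always have $e(\eta^\xi)\geq0$. For each $\eta$, equality holds for some $\xi$: if $\eta\in w\mu+\ell Q^\vee$, then the $L$-dominant element of $W_Lw\mu$ lies in $[\eta]$ and has $e=0$. There are finitely many channels, so both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
By \eqref{inter} and Lemma \ref{move}, $\V^\dagger_{L,\vec\nu}$ is a subsheaf of $\W_{\vec\nu}$ that agrees with it on $\Mo_{0,n}$.

We choose sewing coordinates at a closed point $b$ as follows. Put $p_n$ at $z=\infty$, write $z_i=z(p_i)$, and root the dual tree at the component containing $p_n$. Label each component by the set $I$ of indices $i<n$ lying on or beyond it. Let $j(I)$ be the least index in $I$ that does not lie in the same branch as $\min I$, and put $\rho_I=z_{j(I)}-z_{\min I}$. At the node joining $I$ to its parent $J$, set
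\[
x_I=\frac{\rho_I}{z-z_{\min I}},\qquad y_I=\frac{z-z_{\min I}}{\rho_J},\qquad q_I=x_Iy_I=\frac{\rho_I}{\rho_J}.
\]
The poles of $x_I$ and $y_I$ are marked points. The completed local ring at $b$ is $\hat\cO=A[[q_I:D_I\ni b]]$, where $A$ is the completed ring of moduli of the components.

For a node $I$, let $k$ be an algebraic closure of the fraction field of $A[[q_J:J\neq I]]$. Over $k[[q_I]]$ we are in the setting of Lemma \ref{onenode}. By sewing the other nodes first, we see that $\W_{\vec\nu}(\eta)$ is generated by the $\W(\vec\eta)$ with $\eta_I=\eta$.

Apply the finiteness statement of Lemma \ref{onenode} to all $I$, $a$ and $a'$. It shows that finitely many terms of \eqref{inter} give the whole intersection in codimension one. They then give it everywhere, because each $\W_{\vec\nu'}$ is locally free. So $\V^\dagger_{L,\vec\nu}$ is coherent, and its completed stalk is a finite intersection of free modules of full rank. It is therefore reflexive. By Lemma \ref{onenode} it agrees with the free module \eqref{stalk} at each prime $(q_I)$, and the two clearly agree at the other primes of height one. Hence they are equal, and the sheaf is locally free.
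\end{proof}

\section{Beginning of the proof of the main theorem: The trace map}\label{TraceSec}

In this section we construct a left inverse to $\res$. Its definition uses the term of lowest charge attached to a map $X\to G/P$.

\subsection{Leading terms}

Let $X$ be a pointed line over $k$, let $\vec g\in G(k)^n$, and put $v(\vec g)=\bigotimes_ig_iv_{\lambda_i}\in V$. For a map $f:X\to G/P$ of any type $(\vec u,d)$, let $\chi(f)$ be the charge of $\sum_iu_i^{-1}\lambda_i-\ell d$. The projection $G\to G/P$ is Zariski locally trivial. So, after adding vacuum points, we can write $f=\gamma P$ with $\gamma\in G(X^*)$.

\begin{lemma}\label{lead}
Put $\nu_i=u_i^{-1}\lambda_i$. Then
\[
\gamma^{-1}v(\vec g)=v_\gamma+(\text{terms of charge}>\chi(f)),
\]
where $v_\gamma$ is a nonzero vector of charge $\chi(f)$ lying in a single summand of $\cH^L$.
\end{lemma}

\begin{proof}
At each marked point write $\gamma=\gamma_ib_i$, with $\gamma_i\in G(k[[z]])$ and $b_i\in P(k((z)))$. For $i\leq n$ we can arrange that $\gamma_i(0)\in g_iB\dot u_i$. Then $\gamma^{-1}v(\vec g)$ is a nonzero multiple of $\bigotimes_ib_i^{-1}v_{\nu_i}$, where $\nu_i=0$ at the added points. Factor $b_i^{-1}$ as a unipotent element times an element $l_i\in L(k((z)))$. The unipotent factor only adds terms of higher charge. So the leading term is a multiple of $\bigotimes_il_iv_{\nu_i}$.

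Let $\xi_i\in Q^\vee/Q_L^\vee$ be the order of the image of $b_i$ in $L/L'$. The leading term has the charge of $\sum_i(\nu_i+\ell\xi_i)$. For a fundamental weight $\omega$ of $P$, apply $\gamma$ to a highest weight vector of $V_\omega$. This gives a rational section of $f^*\cO_{\mathbb P(V_\omega)}(-1)$ with divisor $\sum_i\langle\omega,\xi_i\rangle p_i$. Hence $\sum_i\xi_i=-d$.
\end{proof}

This recovers the usual inequalities for $\Delta_n$.

\begin{cor}\label{ineq}
If $\vec w$ lies in $\Delta_n$ and $(X,\vec g)$ is generic, then $\chi(f)\leq0$ for every standard parabolic $P$ and every $f:X\to G/P$.
\end{cor}

\begin{proof}
Choose a nonzero rational section $\varphi$ of $\V^\dagger_{\g,N\vec w}$. Regard the module for $N\vec w$ as a submodule of $\cH^{\otimes N}$. By (F1) and genericity, $\varphi(v(\vec g)^{\otimes N})\neq0$. By invariance of $\varphi$, the vector $(\gamma^{-1}v(\vec g))^{\otimes N}$ has a nonzero term of charge zero. Thus $N\chi(f)\leq0$.
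\end{proof}

From now on $\vec w$ lies on a Schubert face $(P,\vec u,d)$ of multiplicity $c$, and $\nu_i=u_i^{-1}\lambda_i$. For $f$ of type $(\vec u,d)$ we have $\chi(f)=0$. For an $L$-block $s$ we define
\[
s[\vec g,f]=s(v_\gamma).
\]
This does not depend on $\gamma$. Indeed, after adding more vacuum points, any other lift is $\gamma b$ with $b\in P(X^*)$. Its leading term is $l^{-1}v_\gamma$, where $l\in L(X^*)$ is the Levi part of $b$.

A conformal block $\varphi$ of $\g$ is $\gamma$-invariant and kills the terms of nonzero charge. Hence
\begin{equation}\label{resval}
(\res\varphi)[\vec g,f]=\varphi(v(\vec g)).
\end{equation}

\subsection{Lifting families of maps}

\begin{lemma}\label{lift}
Let $\cC$ be a stable pointed curve of genus zero over $R$, with smooth generic fibre $X$, and let $f:X\to G/P$. After a finite extension of $R$, there is a stable pointed curve $\cC'$ with the following properties.
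\begin{enumerate}
\item There is a morphism $\cC'\to\cC$ that is an isomorphism away from the nodes of $\cC$. The marked points of $\cC'$ include those of $\cC$.
\item The map $f$ has a lift that is a morphism $\gamma:\cC'^*\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G/B\to G/P$ is Zariski locally trivial, $f$ lifts to a map $\tilde f:X\to G/B$. The space of stable maps is proper \cite{FP}. So after a finite extension, $\tilde f$ extends to a nodal model $\cC''\to\cC$. This morphism is an isomorphism outside finitely many closed points of $\cC$. Let $\cC'$ be the curve that equals $\cC''$ near the nodes of $\cC$ and equals $\cC$ elsewhere. On $\cC'$, the map $\tilde f$ is regular outside finitely many smooth points of the special fibre.

Add disjoint marked sections so that each of these points is marked, each component contains a marked point, and $\cC'$ is stable. Then $\cC'^*$ is affine. Its Picard group is trivial. Indeed, a line bundle on it extends to $\cC'$; after twisting by marked sections, the extension has degree zero on every component, and so is trivial. It follows that every $B$-torsor on $\cC'^*$ is trivial. A section of the pullback of $G\to G/B$ by $\tilde f$ is the required lift.
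\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{integral}
Let $\cC$ be a stable curve of genus zero over $R$, with smooth generic fibre $X$, marked by $p_1,\dots,p_n$ and possibly by vacuum points. Let $s$ be a section of $\V^\dagger_{L,\vec\nu}$ defined near the image of $\operatorname{Spec}R$. Let $y\in\cH_R$, and let $\gamma$ be a rational map from $X$ to $G$. Suppose that, after adding vacuum points,
\[
\gamma^{-1}y=y_\gamma+(\text{terms of charge}>0),
\]
where $y_\gamma\in\cH^L$ has charge zero. Then $s(y_\gamma)$ has nonnegative valuation.
\end{prop}

\begin{proof}
As above, the hypothesis and the value $s(y_\gamma)$ depend only on $f=\gamma P$. So we may extend $R$ and take $\cC'$ and $\gamma$ as in Lemma \ref{lift}. The curves $\cC'$ and $\cC$ agree near the marked points of $\cC$. Hence $y$, tensored with vacuum vectors, lies in the lattice $\cH_R$ of $\cC'$. By Lemma \ref{lattice}, so does $\gamma^{-1}y$, and therefore so does its part $y_\gamma$ of charge zero. Thus $y_\gamma$ lies in the pullback of $\sH^L$ to $R$. By Lemmas \ref{move} and \ref{propagate}, the block $s$ takes values in $R$ on this module.
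\end{proof}

\subsection{Construction of the trace}

\begin{prop}\label{trace}
There is a morphism $\tr:\V^\dagger_{L,\vec\nu}\to\V^\dagger_{\g,\vec w}$ on $\Mb_{0,n}$ such that, for generic $(X,\vec g)$,
\begin{equation}\label{trdef}
(\tr s)(v(\vec g))=\sum_fs[\vec g,f].
\end{equation}
The sum is over the $c$ maps of type $(\vec u,d)$. Moreover, $\tr\circ\res$ is multiplication by $c$.
\end{prop}

\begin{proof}
Let $s$ be a section over an open set $\Omega$. Compute the right side of \eqref{trdef} over an algebraic closure of the function field of $\Omega\times G^n$. It is Galois invariant, so it is a rational function $F$ on $\Omega\times G^n$.

We first show that $F$ is regular. Take a prime divisor of $\Omega\times G^n$. Its local ring is dominated by a ring $R$ over whose fraction field all $c$ maps are defined. We obtain a stable curve over $R$ and a point $\vec g\in G(R)^n$. Apply Proposition \ref{integral} with $y=v(\vec g)$. It shows that no term of \eqref{trdef} has a pole. Since $\Omega\times G^n$ is smooth, $F$ is regular.

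The function $F$ is invariant under the diagonal left action of $G$. Under the right action of $B^n$ it transforms by the character $(\lambda_1,\dots,\lambda_n)$. By the Borel--Weil theorem, $F(\vec g)=\varphi(v(\vec g))$ for a unique section $\varphi$ of $(V^*)^G\otimes\cO_\Omega$.

It remains to show that $\varphi$ is a conformal block. By (F1) and (F3), it is enough to prove $\varphi\circ E^{\ell+1}=0$ at the generic point. Let $(X,\vec g)$ be generic over $k$, and add a vacuum point at $z=\infty$. Put
\[
\delta=x_\theta(z/t),\qquad g_i'=x_\theta(z_i/t)g_i.
\]
The pair $(X,\vec g')$ is again generic, and $v(\vec g')=\exp(E/t)v(\vec g)$. At $\infty$ we have the relation $(e_\theta\otimes z)^{\ell+1}v_0=0$. Therefore
\[
y=t^\ell\delta^{-1}\big(v(\vec g')\otimes v_0\big)=v(\vec g)\otimes t^\ell\exp(-e_\theta\otimes z/t)v_0
\]
lies in the lattice $\cH_R$ of the constant curve $X\times\operatorname{Spec}R$. Let $\gamma$ lift a map $f$ of type $(\vec u,d)$ for $\vec g'$. Then $(\delta^{-1}\gamma)^{-1}y$ has leading term $t^\ell v_\gamma$. By Proposition \ref{integral}, $t^\ell s[\vec g',f]$ has nonnegative valuation. Summing over $f$, we find that $\varphi(\exp(E/t)v(\vec g))$ has degree at most $\ell$ in $1/t$. So $\varphi(E^{\ell+1}v(\vec g))=0$. Since $\vec g$ is generic, $\varphi\circ E^{\ell+1}=0$.

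We set $\tr s=\varphi$. The last assertion follows from \eqref{resval} and (F1).
\end{proof}

This proves part (1) of Theorem \ref{main}.

\section{Conclusion of the proof of the main theorem}\label{EndSec}

We now determine the image of $\res$. We first give a criterion that holds on every Schubert face, and then verify it for the invariants of $\Gamma$ on a face of minimal type.

\subsection{The image of restriction}

\begin{lemma}\label{dense}
Let $s$ be a local section of $\V^\dagger_{L,\vec\nu}$. Suppose that $s[\vec g,f]=0$ for all generic $(X,\vec g)$ and all $f$ of type $(\vec u,d)$. Then $s=0$.
\end{lemma}

\begin{proof}
Since $c\neq0$, we can fix a generic pair and such a map $f$. Write $\gamma=\gamma_ib_i$ as in the proof of Lemma \ref{lead}. At each marked point choose a finite product $a_i$ of elements $x_\alpha(h)$, with $\alpha\in\Phi_L$ and $h\in k((z))$. Let $a_i(t)$ be obtained by replacing each $h$ by $th$, and let $a(t)$ be the resulting operator on $\cH$.

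Glue a $P$-bundle on $X\times\operatorname{Spec}R$ from the transition functions $b_ia_i(t)^{-1}$ \cite{BL}. At $t=0$ the associated $G$-bundle is trivialized by $\gamma$ and the $\gamma_i$. Since $H^1(X,\g\otimes\cO)=0$, this trivialization extends over $R$. So there are deformations $\gamma(t)$ and $\gamma_i(t)$ over $R$ with
\[
\gamma(t)=\gamma_i(t)\,b_i\,a_i(t)^{-1}.
\]
Put $f_t=\gamma(t)P$ and $g_i(t)=(\gamma_i(t)\gamma_i^{-1})|_{z=0}\;g_i$. Then $f_t$ has type $(\vec u,d)$ for $\vec g(t)$. The pair $(X,\vec g(t))$ is generic, because it specializes to a generic pair.

The vector $\gamma(t)^{-1}v(\vec g(t))$ is a nonzero multiple of $a(t)\gamma^{-1}v(\vec g)$, and $a(t)$ preserves charges. The hypothesis therefore gives $s(a(t)v_\gamma)=0$. This is a polynomial identity in $t$, so $s(a(1)v_\gamma)=0$. As the $a_i$ vary, the vectors $a(1)v_\gamma$ span the simple neutral summand containing $v_\gamma$. Hence $s=0$ by Lemma \ref{smooth}.
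\end{proof}

\begin{prop}\label{image}
A local section $s$ of $\V^\dagger_{L,\vec\nu}$ lies in the image of $\res$ if and only if $s[\vec g,f]$ is independent of $f$ for generic $(X,\vec g)$.
\end{prop}

\begin{proof}
The condition is necessary by \eqref{resval}. If it holds, then \eqref{resval} and \eqref{trdef} show that $\res(\tr s)-cs$ satisfies the hypothesis of Lemma \ref{dense}. So $s=\res(\tr s)/c$.
\end{proof}

When $c=1$ the condition is empty. This proves part (2) of Theorem \ref{main}.

\subsection{Faces of minimal type}

\begin{lemma}\label{finite}
Let $\vec w$ lie in $\Delta_n$, let $(X,\vec g)$ be generic, and let $P_1$ be a standard parabolic. If some map $f:X\to G/P_1$ has $\chi(f)=0$, then $\vec w$ lies on a Schubert face of type $P_1$.
\end{lemma}

\begin{proof}
Fix a projective embedding of $G/P_1$. Among the maps with $\chi=0$, consider those of least degree in this embedding. Among these, choose one whose type $(\vec u',d')$ has the least total length $\sum_il(u'_i)$. Let $Y$ be the scheme of maps of this type. It is nonempty, and it suffices to show that it is finite.

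We first show that $Y$ is proper. Let $f_t\in Y(K)$. Apply Lemma \ref{lift} to the constant curve, which has no nodes. After extending $R$ and adding marked sections, $f_t$ has a lift $\gamma$ that is regular away from these sections. Put $\gamma_0=\gamma|_{t=0}$ and $f_0=\gamma_0P_1$. All terms of $\gamma^{-1}v(\vec g)$ have charge $\geq0$. By Lemma \ref{lattice}, the same is true of $\gamma_0^{-1}v(\vec g)$. So $\chi(f_0)\geq0$, and Corollary \ref{ineq} gives $\chi(f_0)=0$.

Write $f_t$ by binary forms over $R$ that are not all divisible by $t$. Then $f_0$ is obtained by reducing them modulo $t$ and cancelling their common factor. By minimality of the degree, this factor is constant. So $f_t$ extends to a morphism over $R$, and $f_0$ has degree $d'$. Each point $f_0(p_i)$ lies in the closure of the cell $g_iBu'_iP_1/P_1$. By minimality of the total length, it lies in the cell itself. Thus $f_0\in Y$, and $Y$ is proper.

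Let $Y_0$ be an irreducible component of $Y$. Evaluation at $p_1$ maps $Y_0$ to an affine cell, so it is constant. By the rigidity lemma, the evaluation map $Y_0\times X\to G/P_1$ factors through $X$. Hence $Y_0$ is a point.
\end{proof}

\begin{rmk}
For a maximal parabolic, $\chi(f)$ is the parabolic degree of the reduction $f$ of the trivial bundle with flags $g_iB$. So Theorem \ref{short} applies to a point of $\Delta_n$ exactly when the generic parabolic bundle is not stable.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}(3)]
If $w\in N_W(W_L)$, then $\dot w$ normalizes $L$ and carries $\cH^L_\nu$ to $\cH^L_{w\nu}$. So $\Gamma$ acts on $\V^\dagger_{L,\vec\nu}$, compatibly with adding vacuum points. It fixes the image of $\res$, because conformal blocks of $\g$ are $G$-invariant.

Conversely, let $s$ be a $\Gamma$-invariant local section. Let $(X,\vec g)$ be generic, and let $f$ and $f'$ have type $(\vec u,d)$. By Proposition \ref{image}, it is enough to show that $s[\vec g,f]=s[\vec g,f']$.

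The Bruhat decomposition over $k(X)$ gives $\gamma\in G(k(X))$ and $w\in W$ with
\[
f=\gamma P,\qquad f'=\gamma\dot wP.
\]
Let $\tau$ be the sum of the fundamental weights of $P$. After changing $\gamma$ and $w$ by an element of $W_L$, we may assume that $w\tau$ is $L$-dominant. For small $\epsilon>0$, the element $\tau_1=\tau+\epsilon w\tau$ is then dominant. It is a combination, with positive coefficients, of the fundamental weights of a standard parabolic $P_1\subseteq P$. Let $f_1=\gamma P_1$.

Apply Lemma \ref{lead} to $f$ and to $f'$. It shows that every weight $\beta$ occurring in $\gamma^{-1}v(\vec g)$ satisfies
\[
\langle\beta,\tau\rangle\geq0\qquad\text{and}\qquad\langle\beta,w\tau\rangle\geq0.
\]
The same lemma for $f_1$ now gives $\langle\chi(f_1),\tau_1\rangle\geq0$. But $\chi(f_1)\leq0$ by Corollary \ref{ineq}, so $\chi(f_1)=0$. By Lemma \ref{finite} and the minimality of $P$, we have $P_1=P$. This means that $w\tau$ is orthogonal to $\Phi_L$. Hence $w\Phi_L=\Phi_L$, and $\dot w$ normalizes $L$ and $Z$.

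It follows that $\dot w$ commutes with the projection to charge zero. Therefore $v_{\gamma\dot w}=\dot w^{-1}v_\gamma$. In particular $\cH^L\cap\dot w\cH^L\neq0$, and so $\cH^L_{\nu_i}\cap\cH^L_{w\nu_i}\neq0$ for each $i$. The simple modules in \eqref{decomp} are determined by their weights, so $[\nu_i]=[w\nu_i]$. Thus $w$ represents an element of $\Gamma$, and
\[
s[\vec g,f']=s(\dot w^{-1}v_\gamma)=s(v_\gamma)=s[\vec g,f].\qedhere
\]
\end{proof}

We end with three examples at level $\ell=2$. Weights of $\mathrm{SL}_m$ are written as vectors with sum zero.

\begin{examp}\label{ex1}
Let $G=\mathrm{SL}_3$, $n=4$ and $\lambda_i=(1,0,-1)$ for all $i$. These weights lie on the face given by $[\mathrm{pt}]^{\ast4}=q^2[\mathrm{pt}]$ in $\mathbb P^2$. Neutral representatives are
\[
\nu_1=\nu_2=(1,0,-1),\qquad\nu_3=\nu_4=(-1,1,0),
\]
and all have $e=0$. So $\W_{\vec\nu}$ is the bundle of $\mathfrak{sl}_2$ for four standard representations at level two. It has rank two and is trivial by (F1).

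At $D_{\{1,2\}}$ the contributing channels are $(-2,1,1)$ and $(-2,2,0)$, with $e=1$ and $e=2$. At the other two boundary points they are $0$ and $(0,1,-1)$, both with $e=0$. Theorems \ref{main} and \ref{boundary} give
\[
\V_{\mathfrak{sl}_3,\vec w}\cong\cO(1)\oplus\cO(2)\qquad\text{on }\Mb_{0,4}=\mathbb P^1.
\]
This is not a twist of the $\mathfrak{sl}_2$ bundle by a line bundle.
\end{examp}

\begin{examp}\label{ex2}
Schuster's example in positive degree \cite[Example 5.10]{Sch} has $G=\mathrm{SL}_4$, $G/P=\mathbb P^3$ and $d=1$. Its weights are four copies of $2\omega_3$, two copies of $\omega_1+\omega_3$, and a seventh weight $0$. His weights for $\mathfrak{sl}_3$ are the restrictions of the neutral tuple
\[
\nu_1=\dots=\nu_4=(\tfrac12,\tfrac12,\tfrac12,-\tfrac32),\quad\nu_5=\nu_6=(0,1,0,-1),\quad\nu_7=(-2,2,0,0).
\]
The rank is one. Writing $D_I=D_{I^c}$, Corollary \ref{divisors} reads
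\[
\mathbb D_{\mathfrak{sl}_4}-\mathbb D_{\mathfrak{sl}_3}=-2\psi_7+D_{57}+D_{67}+2D_{567}+\sum_{i=1}^4(D_{i57}+D_{i67}).
\]
Let $B_j$ be the sum of the $D_I$ over all $j$-element subsets of $\{1,\dots,7\}$. Then $\sum_i\psi_i=\frac53B_2+2B_3$, and the sum of the right side over $S_7$ is $-1920B_2-1440B_3$. This agrees with the two symmetrized classes that Schuster obtained by computer, namely $1920B_2+2880B_3$ and $3840B_2+4320B_3$.
\end{examp}

\begin{examp}\label{ex3}
Let $G=\mathrm{SL}_4$, $n=4$ and $\lambda_i=\theta$ for all $i$. The fusion square of $\theta$ has the three constituents $0$, $\theta$ and $2\omega_2$, each with multiplicity one. So $\V_{\g,\vec w}$ has rank three. The class $\sigma$ of a line in $\mathrm{Gr}(2,4)$ satisfies $\sigma^{\ast4}=2q^2[\mathrm{pt}]+2q^3$, and $\vec w$ lies on the corresponding face of degree two and multiplicity two. Here $L'=\mathrm{SL}_2\times\mathrm{SL}_2$, and $\V^\dagger_{L,\vec\nu}$ has rank four.

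Four-point blocks of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ at level two have dimension at most two. By Theorem \ref{main}(1), no other proper parabolic is therefore the type of a Schubert face containing $\vec w$. For the Grassmannian, the rank of a Levi bundle is $0$, $1$, $2$ or $4$. By Theorem \ref{main}(2), $\vec w$ lies on no face of multiplicity one with $P\neq G$, so the theorem of \cite{Sch} does not apply. Theorem \ref{main}(3) identifies $\V^\dagger_{\g,\vec w}$ with the invariants of $\Gamma=\mathbb Z/2$, which exchanges the two factors of $L'$.
\end{examp}

\end{document}
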